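# Exact cancellation of leakage with constrained controls: a convergent Magnus-based approach and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnus-based pulse corrections remove leakage order by order, provided that suitable control fields are available at each order. We determine when the fields of the original Hamiltonian suffice. For a finite-level system whose ideal controls are universal on the computational subspace, an algebraic test yields an order $k_*$. If $k_*=\infty$, every gate is realized exactly by a smooth bounded pulse. This pulse is a convergent series in the leakage coupling $\epsilon$, and its duration is independent of $\epsilon$. If $k_*$ is finite, the best error attainable in bounded time scales as $\epsilon^{k_*+1}$ for almost every gate. The first case holds whenever the idle Hamiltonian preserves the computational subspace and no computational level is degenerate with a leakage level. We give applications to superconducting qubits and to the multiple-crossings Landau-Zener model.

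## I. Introduction

The fields that drive a quantum gate usually also couple the computational states to other levels. Removing the resulting leakage is hard mainly because few fields are available, and each acts on wanted and unwanted transitions together.

Ribeiro, Baksic and Clerk [1] proposed a general perturbative remedy. For a spurious coupling $\epsilon V$, they add a correction $W_1+\dots+W_k$ that cancels the Magnus expansion of the error through order $\epsilon^k$. The $W_j$ generally require couplings that the apparatus lacks. When these are dropped, the infidelity remains of order $\epsilon^2$, with a smaller prefactor.

Figueiredo Roque, Clerk and Ribeiro [2] built the constraints into the method and obtained linear equations at each order. They point out that solvability at one order does not imply solvability at the next. Singular cases lead to nonlinear equations, which have been solved numerically through fourth order for a transmon [3]. The DRAG technique [4] has been iterated to high order, where the series is observed to be asymptotic [5], and single-field corrections exist for tunable couplers [6].

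General results are available under other hypotheses. Leakage elimination operators use fast parity kicks [7]. Concatenated corrected gates reach any finite order, with a duration that grows with the order [8]. The effective Hamiltonians accessible at a given Magnus order have been characterized [9], as has the existence of gates robust to static perturbations [10]. The Lie rank condition [11] gives exact gates at a fixed $\epsilon$, but it does not bound their duration as $\epsilon\to0$. To our knowledge, no earlier result decides whether a given set of fields can cancel leakage to all orders in bounded time, or whether the correction then converges.

Here we settle both questions. We give a necessary and sufficient condition for exact cancellation with the original fields, and prove convergence when it holds. When it fails, we find the optimal order of suppression.

Several tools are borrowed. Commutators with parameter-dependent coefficients appear in ensemble control [12], and order-by-order concatenation in Ref. [8]. Our measure of leakage is the direct rotation of Schrieffer-Wolff theory [13]. The rank argument of Appendix A is classical [14], and the repetition argument of Sec. III C adapts an idea from control on groups of Euclidean motions [15].

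Section II defines the problem. Section III states the results and constructs the corrections, and Sec. IV applies them. The remaining proofs are in the appendices.

## II. Statement of the constrained leakage problem

Consider $N$ levels, of which the first $Q\ge2$ are computational, with projector $P$. The terms "block diagonal" and "off-diagonal" refer to $P$. The Hamiltonian is

$$
H(t)=H_0(\epsilon)+\sum_{j=1}^m u_j(t)H_j(\epsilon). \tag{1}
$$

The Hermitian matrices $H_j$ are analytic in known small parameters $\epsilon=(\epsilon_1,\dots,\epsilon_s)$. A superscript $(0)$ denotes the value at $\epsilon=0$. The setting of Ref. [1] has $s=1$ and $H_j=H_j^{(0)}+\epsilon V_j$. We make two assumptions.

**(A1)** As in Ref. [1], $H_j^{(0)}=H_j^Q\oplus E_j$, where $E_j$ is diagonal in the leakage levels.

**(A2)** The traceless parts of $-iH_0^Q,\dots,-iH_m^Q$ generate $\mathfrak{su}(Q)$. In other words, the ideal system is universal.

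Only the real fields $u_j$ can be chosen. A pulse is *admissible* if $\sup_{j,t}|u_j(t)|<u_{\max}$, where $u_{\max}>0$ is arbitrary but fixed.

Let $U$ be the propagator at the final time $T$, and let $U_{\rm G}$ be the target gate. We measure the error in the Frobenius norm,

$$
\delta=\min_\varphi\|UP-e^{i\varphi}U_{\rm G}P\|. \tag{2}
$$

This includes both leakage and errors inside the computational subspace. With $G=U_{\rm G}^\dagger PUP$, the average fidelity is $\bar F=(\mathrm{tr}\,GG^\dagger+|\mathrm{tr}\,G|^2)/[Q(Q+1)]$ [16]. Since $\delta^2=2Q-2|\mathrm{tr}\,G|$ and $|\mathrm{tr}\,G|^2/Q\le\mathrm{tr}\,GG^\dagger\le Q$,

$$
\frac{\delta^2}{2(Q+1)}\le1-\bar F\le\frac{\delta^2}{Q}.
$$

The problem is always singular. By (A1), a change of order $\epsilon$ in the fields affects the leakage only at order $\epsilon^2$. No correction of order $\epsilon$ can therefore remove first-order leakage, and the zeroth-order pulse must be designed as well.

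## III. Magnus approach for constructing exact corrections

### A. Basic approach and results

Let $\mathcal R$ be the ring of real power series in $\epsilon$ that converge near zero. Let $\mathfrak m$ be the ideal of series with no constant term. "Modulo $\epsilon^n$" means that terms of total degree at least $n$ are discarded.

Put $A_j=-iH_j(\epsilon)$. Let $\mathcal L$ be the span, with coefficients in $\mathcal R$, of the $A_j$ and all their nested commutators. Division by $\epsilon$ is not allowed, so $\mathcal L$ records the order at which each operator becomes available.

Write $\mathfrak s=\mathfrak{su}(Q)\oplus0$ for the generators of ideal gates, and define

$$
k_*=\sup\{k:\ \mathfrak s\subset\mathcal L\ \text{ modulo }\epsilon^{k+1}\}. \tag{3}
$$

By (A1), commutators of the $A_j^{(0)}$ vanish on the leakage levels. By (A2) they span $\mathfrak s$, so $k_*\ge0$. For each $k$, the condition in Eq. (3) is a finite-dimensional rank test. In the setting of Ref. [1], a single test at $k=N^2(N^2+1)/2$ decides whether $k_*=\infty$ (Appendix C).

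**Theorem 1 (correction).**

(a) If $k_*=\infty$, there are $T_0,\epsilon_0>0$ with the following property. For every gate and every $T\ge T_0$, there is an admissible pulse $u(t,\epsilon)$ with $\delta=0$ for all $|\epsilon|<\epsilon_0$. The pulse is smooth in $t$ and vanishes near $t=0$ and $t=T$. Its Taylor series in $\epsilon$ converges for $|\epsilon|<\epsilon_0$, uniformly in $t$.

(b) If $k_*<\infty$, every gate has a smooth pulse of fixed duration, polynomial in $\epsilon$, with $\delta=O(|\epsilon|^{k_*+1})$.

**Theorem 2 (optimality).** Let $s=1$ and $n=k_*+1<\infty$. There are a nonzero $(N-Q)\times Q$ matrix $z$, with rows $z_l$, and a constant $C$ such that every admissible pulse of any duration $T$ obeys

$$
\delta\ \ge\ D(U_{\rm G})\,|\epsilon|^{n}-C\,[(1+T)|\epsilon|]^{n+1} \tag{4}
$$

for every gate, where

$$
D(U_{\rm G})^2=2\sum_l\left(\|z_l\|^2-|z_lU_{\rm G}z_l^\dagger|\right).
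$$

The function $D$ vanishes only if every nonzero $z_l$ is a left eigenvector of the gate. Such gates form a set of measure zero. For all other gates, Theorem 1(b) is optimal in bounded time, however the pulse is chosen as a function of $\epsilon$. An exact gate then requires $1+T\ge c|\epsilon|^{-1/(k_*+2)}$ for some $c>0$.

**Theorem 3 (spectral test).** We have $k_*=\infty$ if and only if $\mathcal L$ contains a block-diagonal element $Y$ such that the two blocks of $Y^{(0)}$ have no common eigenvalue.

We use three standard facts about a submodule $\mathcal M$ of a finite free module $\mathcal F$ over the Noetherian local ring $\mathcal R$ [17].

- Krull's theorem: $\bigcap_n(\mathcal M+\mathfrak m^n\mathcal F)=\mathcal M$. In particular, $k_*=\infty$ means $\mathfrak s\subset\mathcal L$.
- The Artin-Rees lemma: $\mathcal M\cap\mathfrak m^{n+1}\mathcal F\subset\mathfrak m\mathcal M$ for large $n$.
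- Nakayama's lemma: elements whose classes span $\mathcal M/\mathfrak m\mathcal M$ generate $\mathcal M$.

### B. Separating leakage from phase errors

Let $J=2P-1$. Since $U^{(0)}$ is block diagonal, we can define

$$
\Lambda(U)=\tfrac12\log\left(UJU^{-1}J\right)=O(\epsilon). \tag{5}
$$

Conjugation by $J$ inverts the argument of the logarithm. Hence $\Lambda$ is off-diagonal, and

$$
U=e^{\Lambda}U_\parallel
$$

with $U_\parallel$ block diagonal. Any factorization of this form with $\Lambda=O(\epsilon)$ gives back Eq. (5). Leakage is absent exactly when $\Lambda=0$.

We will repeatedly use a splitting property. *A space of anti-Hermitian matrices that is invariant under commutation with $\mathfrak s$ contains the off-diagonal part of each of its elements.* Indeed, the quadratic Casimir operator of $\mathfrak s$ has eigenvalue $(Q^2-1)/2Q$ on off-diagonal matrices, and eigenvalues $Q$ and $0$ on block-diagonal ones. The projector onto the off-diagonal part is thus a polynomial in the Casimir operator, with no constant term.

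For the rest of this subsection and in Sec. III C, fix a finite $n\le k_*$ and work modulo $\epsilon^{n+1}$. Pulses are now polynomials in $\epsilon$ whose coefficients are bounded measurable functions of time. Let $\mathcal M$ be the set of off-diagonal elements of $\mathcal L$.

**Lemma 1.** Every pulse has $\Lambda(U)\in\mathcal M$.

*Proof.* Write $\dot U=AU$ and $w=UJU^{-1}J$. Then

$$
\dot w\,w^{-1}=A-w\,(JAJ)\,w^{-1}. \tag{6}
$$

Conjugation by $U$ preserves $\mathcal L$. So does conjugation by $J$, by the splitting property. The right side of Eq. (6) therefore lies in $\mathcal L$, and it vanishes at $\epsilon=0$.

The Magnus expansion [18] expresses $\log w$ through integrals of nested commutators of this generator. It terminates modulo $\epsilon^{n+1}$. Thus $2\Lambda=\log w\in\mathcal L$. ∎

We also need the leading terms of $\mathcal L$. For any $p\ge1$, let $\mathcal L_p$ consist of the degree-$p$ parts of those elements of the untruncated algebra that vanish modulo $\epsilon^p$. Let $\mathcal M_p$ be its off-diagonal subspace.

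Both spaces are finite-dimensional and invariant under commutation with $\mathcal L^{(0)}$. We equip them with the Frobenius inner product, summed over monomials. Conjugation by an ideal propagator then acts on $\mathcal M_p$ as an orthogonal map. For $p\le n$, the splitting property shows that every $y\in\mathcal M_p$ is the leading term of an element $Y(y)\in\mathcal M$. We choose $Y(y)$ linear in $y$.

### C. Constructing the correction to a finite order

Let $\mathcal I$ be the ideal of $\mathcal L$ generated by $A_1,\dots,A_m$. It contains $[\mathcal L,\mathcal L]$. It therefore contains $\mathfrak s=[\mathfrak s,\mathfrak s]$ and $\mathcal M=[\mathfrak s,\mathcal M]$.

A variation $v(t,\epsilon)$ of the pulse changes the propagator to first order by

$$
(\partial_vU)\,U^{-1}=\int_0^T\!dt\sum_{j\ge1}v_j(t,\epsilon)\,U(T,t)A_jU(T,t)^{-1}\in\mathcal I. \tag{7}
$$

Call the pulse *regular* if every element of $\mathcal I$ arises in this way. Call a propagator *reachable* if it is produced by a pulse whose zeroth-order part is admissible. Products of reachable propagators are reachable. Appendix A proves the following.

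**Lemma 2.** Regular pulses with admissible zeroth-order part exist, and a concatenation with a regular segment is regular. If $a$ is reached by a regular pulse, then:

(i) $e^{Y}e^{\sigma}a$ is reachable for all sufficiently small $Y,\sigma\in\mathcal I$;

(ii) $a$ is also reached by a smooth regular pulse that vanishes near its endpoints.

Say that $g$ *realizes* $U_{\rm G}$ modulo $\epsilon^p$ if $gP\equiv e^{i\varphi(\epsilon)}U_{\rm G}P$ modulo $\epsilon^p$, for some real $\varphi$. By unitarity, $g$ is then block diagonal modulo $\epsilon^p$.

**Proposition.** Let $1\le p\le n+1$. For every reachable $g$ and every gate $U_{\rm G}$, there is a reachable $h$ such that $hg$ realizes $U_{\rm G}$ modulo $\epsilon^p$.

The idea is to repeat an identity pulse that has been given a slight twist. The twist keeps the accumulated leakage bounded, while the correction available from small deformations grows with the number of repetitions.

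*Proof.* A right-invariant system on a compact connected Lie group that satisfies the rank condition is controllable with bounded piecewise constant fields [11]. Applied to $PU(Q)$, this gives the case $p=1$.

Assume the claim for some $p\le n$. For a reachable $g'$ that is block diagonal modulo $\epsilon^p$, let $\zeta(g')$ be the degree-$p$ part of $\Lambda(g')$. By Lemma 1 it lies in $\mathcal M_p$. Multiplying the factorizations gives

$$
\zeta(g'g'')=\zeta(g')+g'^{(0)}\,\zeta(g'')\,g'^{(0)\dagger}. \tag{8}
$$

Let $g_{\rm reg}$ be reached by a regular pulse. By the induction hypothesis, there are reachable $h_1$ and $h_2$ such that, modulo $\epsilon^p$, the propagator $b=h_1g_{\rm reg}\,g$ realizes $U_{\rm G}$ and $a=h_2g_{\rm reg}$ realizes the identity.

*The twist.* For an integer $q$, put

$$
\sigma_q=\frac{2\pi i}{q}\,\mathrm{diag}(1,\dots,1,1-Q)\oplus0,\qquad \tilde a=e^{\sigma_q}a .
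$$

The computational block of $a^{(0)}$ is a phase $e^{i\varphi}$. For large $q$, the computational eigenvalues of $\tilde a^{(0)}$ are arbitrarily close to $e^{i\varphi}$ but differ from it. They therefore avoid the finitely many leakage eigenvalues, which are unchanged.

Let $\rho$ be conjugation by $\tilde a^{(0)}$, acting on $\mathcal M_p$. It is orthogonal, and by the preceding remark $1-\rho$ is invertible. Fix $q$ so large that Lemma 2(i) also applies. Then $a(y)=e^{Y(y)}\tilde a$ is reachable for all small $y\in\mathcal M_p$.

*Cancelling leakage.* Let $\ell$ be a multiple of $q$. Since $e^{q\sigma_q}=1$, the product $f=a(y_\ell)\cdots a(y_1)\,b$ realizes $U_{\rm G}$ modulo $\epsilon^p$. Equation (8) gives

$$
\zeta(f)=\sum_{i=1}^\ell\rho^{\ell-i}y_i+\xi_\ell,\qquad
\xi_\ell=(1-\rho^\ell)(1-\rho)^{-1}\zeta(\tilde a)+\rho^\ell\zeta(b). \tag{9}
$$

The norm of $\xi_\ell$ is bounded independently of $\ell$. The choice

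$$
y_i=-\frac1\ell\,\rho^{\,i-\ell}\xi_\ell \tag{10}
$$

is thus allowed for large $\ell$, and it makes $\zeta(f)=0$.

*Cancelling phase errors.* We now have $fP\equiv e^{i\varphi}(1+\sigma)U_{\rm G}P$ modulo $\epsilon^{p+1}$, where $\sigma$ is $\mathfrak s$-valued and homogeneous of degree $p$. Add a term of degree $p$ to the pulse on the segment $g_{\rm reg}$ of $b$. Modulo $\epsilon^{p+1}$, its effect is exactly the linear expression (7), with the propagators and generators evaluated at $\epsilon=0$. By regularity, it can be chosen to multiply $f$ on the left by $1-\sigma$.

This leaves the zeroth-order pulse and the initial segment $g$ unchanged, and completes the induction. ∎

Take $p=n+1$ and $g=g_{\rm reg}$, and apply Lemma 2(ii). We obtain a smooth regular pulse $u^*$ that realizes $U_{\rm G}$ modulo $\epsilon^{n+1}$. The choice $n=k_*$ proves Theorem 1(b).

### D. Higher-order corrections and convergence

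Now suppose $k_*=\infty$. Repeating the construction indefinitely would make the duration diverge. We show that it can be stopped at a finite order, after which the remaining errors are removed at fixed duration.

From here on, $\mathcal M$ denotes the module of off-diagonal elements of the untruncated algebra. Choose $M_1,\dots,M_r\in\mathcal M$ whose classes form a basis of $\mathcal M/\mathfrak m\mathcal M$. They generate $\mathcal M$. By the Artin-Rees lemma, we can fix $n$ such that

$$
Y\in\mathcal M,\quad Y\equiv0\ \text{modulo }\epsilon^{n+1}\quad\Longrightarrow\quad Y\in\mathfrak m\mathcal M. \tag{11}
$$

Take the pulse $u^*$ for this $n$. Let $Y_1,\dots,Y_d$ list a basis of $\mathfrak s$ followed by $M_1,\dots,M_r$, so that $d=Q^2-1+r$. By regularity, there are variations $v_a$, polynomial in $\epsilon$, for which Eq. (7) equals $Y_a$ modulo $\epsilon^{n+1}$. They can be taken smooth and zero near the endpoints, since such functions are dense in $L^1$. Consider the family

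$$
u(t,\epsilon)=u^*(t,\epsilon)+\sum_{a=1}^dc_a\,v_a(t,\epsilon). \tag{12}
$$

Its leakage generator $\Lambda(c,\epsilon)$ is jointly analytic near zero. By Lemma 1, it lies in $\mathcal M$ modulo every power of $\epsilon$, for every small $c$. Krull's theorem, applied in the ring of convergent series in $(c,\epsilon)$, gives analytic functions $x_i$ with

$$
\Lambda(c,\epsilon)=\sum_{i=1}^r x_i(c,\epsilon)\,M_i(\epsilon). \tag{13}
$$

For $s=1$, this amounts to dividing each leakage amplitude by the power of $\epsilon$ at which it first appears.

Write the computational block of $U_\parallel$ as $e^{i\varphi}e^{\chi}U_{\rm G}$, with $\chi(c,\epsilon)\in\mathfrak{su}(Q)$ analytic and $\chi(0,0)=0$. Define $F=(\chi,x)\in\mathbb R^d$. If $F=0$, then $\delta=0$. We claim that

$$
F(0,0)=0,\qquad \partial_cF(0,0)=\mathbb 1 . \tag{14}
$$

First, $\Lambda(0,\epsilon)\equiv0$ modulo $\epsilon^{n+1}$, so Eq. (11) gives $x(0,0)=0$. Next, Eq. (5) shows that $\partial_{c_a}\Lambda(0,\epsilon)$ equals the off-diagonal part of $Y_a$ modulo $\epsilon^{n+1}$. Both belong to $\mathcal M$, so by Eq. (11) they have the same class in $\mathcal M/\mathfrak m\mathcal M$. Finally, $\partial_{c_a}\chi(0,0)=Y_a^{(0)}$, which vanishes for the $M_i$. This proves Eq. (14).

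The analytic implicit function theorem now yields a convergent series $c(\epsilon)$, with $c(0)=0$, that solves $F=0$. Its homogeneous parts obey

$$
c^{[k]}=-\left[F\left(c^{[1]}+\dots+c^{[k-1]},\epsilon\right)\right]_{\text{degree }k}. \tag{15}
$$

This recursion never becomes singular, and it uses the same $d$ waveforms at every order. For $s=1$, the ring $\mathcal R$ is a principal ideal domain, so $d\le Q^2-1+2Q(N-Q)$. The pulse is admissible for small $\epsilon$ because $u^*(t,0)$ is.

It remains to make the duration and the radius of convergence uniform. Stretching the pulse in time by a factor $1+\theta$ is equivalent to multiplying $H$ by $1+\theta$. Lemma 1 still applies, so $\theta$ can be included beside $c$ in Eq. (13). Solving $F=(\chi',0)$ for small $\chi'$ and $\theta$ gives all nearby gates and durations, with a common radius.

Finitely many such neighborhoods cover $PU(Q)$. The identity gate is obtained for an interval of durations, and sums of durations from that interval cover a half-line. Appending identity pulses therefore gives every gate at every $T\ge T_0$, with a common $\epsilon_0$. This proves Theorem 1(a). ∎

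### E. Origin of uncorrectable errors

When $k_*$ is finite, the fields act naturally on a slightly rotated copy of the computational subspace, and they cannot undo the rotation.

**Lemma 3.** Let $n=k_*+1<\infty$. There is a nonzero off-diagonal anti-Hermitian $K$, homogeneous of degree $n$ and orthogonal to $\mathcal M_n$, such that $\mathcal L'=e^{-K}\mathcal Le^{K}$ contains $\mathfrak s$ modulo $\epsilon^{n+1}$.

*Proof.* For $\sigma\in\mathfrak s$, choose $Y_\sigma\in\mathcal L$, linear in $\sigma$, with $Y_\sigma\equiv\sigma+\gamma(\sigma)$ modulo $\epsilon^{n+1}$. Here $\gamma(\sigma)$ is homogeneous of degree $n$. The leading term of $[Y_\sigma,Y_{\sigma'}]-Y_{[\sigma,\sigma']}$ gives

$$
[\sigma,\gamma(\sigma')]-[\sigma',\gamma(\sigma)]-\gamma([\sigma,\sigma'])\in\mathcal L_n .
$$

Thus $\gamma$ is a 1-cocycle modulo $\mathcal L_n$. Whitehead's first lemma states that every 1-cocycle of a semisimple Lie algebra in a finite-dimensional module is a coboundary [19]. Hence $\gamma(\sigma)-[K,\sigma]\in\mathcal L_n$ for some anti-Hermitian $K$ of degree $n$.

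The space $\mathcal L_n$ contains all $\mathfrak s$-valued homogeneous polynomials of degree $n$, so the block-diagonal part of $K$ can be dropped. Its component in $\mathcal M_n$ can be dropped as well. Then $e^K\sigma e^{-K}\in\mathcal L$ modulo $\epsilon^{n+1}$. Finally, $K\ne0$ because $n>k_*$. ∎

The conjugation does not change leading terms, so $\mathcal L'$ has the same space $\mathcal M_n$ as $\mathcal L$.

*Proof of Theorem 3.* If $k_*=\infty$, take $Y=i\,\mathrm{diag}(1,\dots,1,1-Q)\oplus0$.

Conversely, suppose that $Y$ exists and that $k_*$ is finite. Modulo $\epsilon^{n+1}$, the off-diagonal part of $e^{-K}Ye^K\in\mathcal L'$ is $[Y^{(0)},K]$. By the splitting property, it lies in $\mathcal M_n$. Commutation with $Y^{(0)}$ preserves $\mathcal M_n$, and it is invertible on off-diagonal matrices because the two spectra are disjoint. Hence $K\in\mathcal M_n$, contradicting Lemma 3. ∎

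Theorem 2 is derived from Lemma 3 in Appendix B.

## IV. Applications

### A. Arbitrary weak couplings

Computational states are usually defined as eigenstates of the undriven device. In that situation no commutators need to be computed.

**Corollary 1.** Fix an ideal system obeying (A1) and (A2). Consider all perturbations $H_j=H_j^{(0)}+V_j$ with $V_0$ block diagonal and $V_1,\dots,V_m$ arbitrary. The following are equivalent.

(i) $H_0^Q$ and $E_0$ have no common eigenvalue.

(ii) There are $T_0,\epsilon_0>0$ such that every gate can be realized exactly, at every $T\ge T_0$, for all perturbations with $\max_j\|V_j\|<\epsilon_0$.

When (i) holds, the pulse is a convergent series in the entries of the $V_j$. Its zeroth-order part depends only on the ideal system, the gate, $T$ and $u_{\max}$.

*Proof.* Assume (i). Take the real coordinates of all the $V_j$ as the parameters $\epsilon$. Theorem 3 applies with $Y=A_0$, and Theorem 1 gives (ii).

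If (i) fails, there is a nonzero off-diagonal anti-Hermitian $K_0$ that commutes with $H_0^{(0)}$. Take $V_j=\epsilon[K_0,H_j^{(0)}]$, so that $V_0=0$. Modulo $\epsilon^2$, this system is the ideal one conjugated by $e^{\epsilon K_0}$. If $k_*\ge1$, then $e^{-\epsilon K_0}\sigma e^{\epsilon K_0}$ would be block diagonal to first order for every $\sigma\in\mathfrak s$. This forces $K_0=0$. Hence $k_*=0$, and Theorem 2 excludes (ii). ∎

The corollary places no condition on transition frequencies. A leakage transition may be exactly resonant with a computational one, and the leakage levels may be degenerate among themselves.

### B. Leakage in a superconducting qubit

If strong fields are allowed, the minimum duration can sometimes be removed.

**Corollary 2.** Suppose that $H_1,\dots,H_m$ alone satisfy (A2) and give $k_*=\infty$. If no amplitude bound is imposed, the conclusion of Theorem 1(a) holds for every $T>0$.

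*Proof.* Replace $H_0$ by $\beta H_0$, and treat $\beta$ as an additional small parameter. This system has $k_*=\infty$. Choose $0<\beta<\epsilon_0$ with $T/\beta\ge T_0$, and let $u$ be an exact pulse of duration $T/\beta$. The pulse $u(t/\beta)/\beta$ produces the same gate in the actual system in time $T$. ∎

Consider a resonantly driven anharmonic ladder with any finite number of levels,

$$
H=\sum_{l\ge2}\Delta_l|l\rangle\langle l|+\kappa(t)\,b+\kappa^*(t)\,b^\dagger,\qquad
b=|0\rangle\langle1|+\sum_{l\ge1}\lambda_l|l\rangle\langle l+1| .
$$

As in Ref. [1], the $\lambda_l$ play the role of $\epsilon$. The commutator of the two quadrature generators is proportional to $[b,b^\dagger]$. This operator is diagonal and reduces to $|0\rangle\langle0|-|1\rangle\langle1|$ at $\lambda=0$.

Theorem 3 and Corollary 2 therefore apply for all values of the $\Delta_l$. For small $\lambda_l$, the envelope $\kappa(t)$ alone gives every qubit gate exactly, in any prescribed time. The direct $0\leftrightarrow2$ coupling needed by the ideal correction of Ref. [1] is unnecessary. We do not claim that the radius of convergence reaches the transmon value $\lambda_1=\sqrt2$.

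### C. Multiple-crossings Landau-Zener problem

Write $X_{ab}=|a\rangle\langle b|+|b\rangle\langle a|$. The four-level model of Ref. [1] has the form (1), with the sweep field as its only control:

$$
H_1=\mathrm{diag}(1,-1,1,-1),\qquad
H_0=\Omega+\eta X_{01}+\eta_{12}X_{12}+\eta_{03}X_{03}+\eta_{23}X_{23}.
$$

Here $\Omega=\mathrm{diag}(0,0,\omega_2,\omega_3)$, $\eta\neq0$, and $\epsilon=(\eta_{12},\eta_{03},\eta_{23})$. Corollary 1 does not apply, because $H_0$ itself causes leakage.

However, every coupling connects levels with opposite eigenvalues of $H_1$. Therefore

$$
A_0+\tfrac14[A_1,[A_1,A_0]]=-i\Omega .
$$

If $\omega_2\omega_3\ne0$, Theorem 3 gives $k_*=\infty$. For weak spurious couplings, shaping the sweep field alone realizes every qubit gate exactly. The shaped field is in general not monotonic. By comparison, the second-order correction in Ref. [1] modulates two detunings and six couplings.

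### D. A chain with any prescribed optimal order

Every finite value of $k_*$ occurs. For $k\ge0$ and $E\neq0$, take a qubit with leakage levels $2,\dots,k+2$, and set

$$
H_1=|1\rangle\langle1|,\qquad H_0=X_{01}+\epsilon X_{12}+S,\qquad
S=\sum_{l=2}^{k+1}\left(E|l\rangle\langle l|+\epsilon X_{l,l+1}\right). \tag{16}
$$

Appendix D shows that $k_*=k$. For almost every gate, the optimal infidelity in bounded time thus scales as $\epsilon^{2k+2}$.

For $k\ge1$, this system is fully controllable at every small $\epsilon\ne0$. Even so, the duration of a generic exact gate diverges as $\epsilon\to0$. The usual rank condition therefore cannot replace Eq. (3).

## V. Conclusion

We have determined how far leakage can be suppressed in bounded time using only the fields of the original Hamiltonian. Either every gate can be made exact by a convergent correction series, or suppression stops at a computable order for almost every gate. For a device whose computational states are idle eigenstates, it suffices that none of them be degenerate with a leakage level.

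The results assume finitely many levels, $Q\ge2$ and known couplings. Their expansion parameter is the coupling strength, so they do not address expansions in the inverse gate time. We have not estimated $T_0$ or $\epsilon_0$, and the construction is not designed to be time-optimal.

## Appendix A: Regular pulses

We prove Lemma 2, working modulo $\epsilon^{n+1}$. Write $\mathrm{Ad}_gX=gXg^{-1}$.

The range $\mathcal E(u)$ of Eq. (7) is the $\mathcal R$-span of the operators $\mathrm{Ad}_{U(T,t)}A_j$ with $j\ge1$ and $0\le t\le T$. If $u$ is followed by a pulse $u'$ with propagator $U'$, the range becomes

$$
\mathrm{Ad}_{U'}\mathcal E(u)+\mathcal E(u').
$$

Since $\mathrm{Ad}_{U'}\mathcal I=\mathcal I$, a regular segment makes the whole pulse regular.

Among pulses with admissible zeroth-order part, choose $u$ with $\dim\mathcal E(u)$ maximal. Then $\mathcal E(u')\subset\mathrm{Ad}_{U'}\mathcal E(u)$ for every such $u'$. In particular, $\mathrm{Ad}_{U'}^{-1}A_j\in\mathcal E(u)$.

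Take $u'$ piecewise constant, with generators $B_1,\dots,B_k$, and differentiate once with respect to each duration at zero. This gives $[B_1,[\dots,[B_k,A_j]]]\in\mathcal E(u)$. The admissible generators span $A_0,\dots,A_m$, so $\mathcal E(u)=\mathcal I$.

Let $\mathcal G$ be the connected Lie group with algebra $\mathcal I$. In the interaction picture of $A_0$, the generator lies in $\mathcal I$. All propagators of duration $T$ therefore lie in the coset $\mathcal Ge^{TA_0}$.

At a regular pulse, choose finitely many smooth variations, zero near the endpoints, that Eq. (7) maps to a basis of $\mathcal I$. By the inverse function theorem, they generate a neighborhood of $a$ in this coset. This proves (i).

The propagator is a continuously differentiable function of the pulse coefficients in the $L^1$ norm. Approximate these coefficients in $L^1$ by smooth functions that vanish near the endpoints, without increasing their sup norms. By the implicit function theorem, a small combination of the chosen variations restores the propagator $a$ exactly. Regularity and admissibility persist, which proves (ii). ∎

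## Appendix B: Lower bound on the error

Let $n$ and $K$ be as in Lemma 3. The propagator $U'=e^{-K}Ue^K$ belongs to a system with algebra $\mathcal L'$, to which Lemma 1 applies at order $n$. Thus $\Lambda(U')\in\mathcal M'$, the off-diagonal part of $\mathcal L'$ modulo $\epsilon^{n+1}$. Since $K$ has degree $n$,

$$
\Lambda(U)\equiv\Lambda(U')+W,\qquad W=K-U^{(0)}KU^{(0)\dagger}, \tag{B1}
$$

modulo $\epsilon^{n+1}$. Moreover $W\perp\mathcal M_n$, because $K\perp\mathcal M_n$ and conjugation by $U^{(0)}$ is orthogonal and preserves $\mathcal M_n$.

For a power-series pulse and any $s$, Eq. (B1) shows that $\Lambda(U)\equiv0$ forces $W\in\mathcal M_n$, and hence $W=0$. Since the leakage block of $U^{(0)}$ is diagonal, every nonzero row in the lower-left block of each coefficient of $K$ is then a left eigenvector of the gate. So $k_*=\infty$ is necessary for Theorem 1(a) with any number of parameters.

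Now let $s=1$, and fix an arbitrary admissible pulse that does not depend on $\epsilon$. The constants below are independent of this pulse. The resulting bound therefore also covers pulses chosen separately for each $\epsilon$.

Let $\epsilon^nz$ be the lower-left block of $K$, and write $U^{(0)}=U_Q\oplus U_L$. The lower-left block of $W$ is $\epsilon^n(z-U_LzU_Q^\dagger)$.

*A projection that removes $\mathcal M'$.* Identify each $\mathcal M_p$ with a space of constant matrices, so that $\mathcal M_1\subset\dots\subset\mathcal M_n$. Choose a basis adapted to this chain, and lift it to elements $\epsilon^{p_i}b_i(\epsilon)\in\mathcal M'$. Here $b_i$ is a polynomial, and $p_i$ is the first order at which $b_i(0)$ appears. Successive subtraction of leading terms shows that these elements generate $\mathcal M'$.

Let $\Pi(\epsilon)$ project onto $\mathcal M_n^\perp$ along the span of the $b_i(\epsilon)$. It is analytic near zero, $\Pi(0)$ is an orthogonal projector, and $\Pi\mathcal M'\equiv0$. Equation (B1) gives

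$$
\Pi\,\Lambda(U)\equiv W\quad\text{modulo }\epsilon^{n+1}. \tag{B2}
$$

*Remainders.* Put $\tau=(1+T)|\epsilon|$. For complex $\epsilon$ and $\tau\le c$, with $c$ a small constant, the Dyson series gives $\|U-U^{(0)}\|\le C\tau$. On this disc, $\Pi\Lambda$ is analytic and bounded by a constant, and $\|\Lambda\|\le C\tau$. For $\tau\le c/2$, Cauchy's estimate bounds the remainder in Eq. (B2) by $C\tau^{n+1}$.

For real $\epsilon$, the singular values of $(1-P)UP$ are the sines of those of the lower-left block of $\Lambda$. Also, the operator norm of $\Pi$ is at most $1+C|\epsilon|$. Consequently,

$$
\delta\ge\|(1-P)UP\|\ge|\epsilon|^n\,\|z-U_LzU_Q^\dagger\|-C\tau^{n+1}. \tag{B3}
$$

By (A1), $U_L$ is diagonal. Minimizing row by row over its phases shows that the norm on the right is at least $D(U_Q)$. The same minimization shows that $D$ is Lipschitz and insensitive to a global phase.

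If $\delta\ge D(U_{\rm G})|\epsilon|^n$, there is nothing to prove. Otherwise $\delta\le C\tau$, so $U_Q$ is within $C\tau$ of $U_{\rm G}$ up to a phase. Then $D(U_Q)\ge D(U_{\rm G})-C\tau$, and Eq. (B3) gives Eq. (4). For $\tau>c/2$, the right side of Eq. (4) is negative once $C$ is large enough. ∎

## Appendix C: A finite test

Let $s=1$, let the $H_j$ be affine in $\epsilon$, and put $\nu=N^2(N^2+1)/2$. We show that $k_*\ge\nu$ implies $k_*=\infty$.

Over the fraction field of $\mathcal R$, the span of commutators with at most $i$ factors grows strictly with $i$ until it stabilizes. The full span thus has a basis $C_1,\dots,C_e$ of commutators, with $e\le N^2$ and $\deg C_i\le i$. Regard them as columns with $N^2$ real coordinates.

Suppose that $\sigma\in\mathfrak s$ equals $Y+\epsilon^{\nu+1}Z$, with $Y\in\mathcal L$ and $Z$ analytic. Each minor of size $e+1$ of $(C_1,\dots,C_e,\sigma)$ is a polynomial of degree at most $\nu$ that is divisible by $\epsilon^{\nu+1}$. It therefore vanishes, so $Z$ lies in the span of the $C_i$.

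Some minor of size $e$ of $(C_1,\dots,C_e)$ is a nonzero polynomial of degree at most $\nu$. Cramer's rule then gives $\epsilon^\nu Z\in\mathcal L$. Hence $\sigma\in\mathcal L$. ∎

## Appendix D: Optimal order for the chain

For $v\perp|1\rangle$, put $B(v)=-i(|1\rangle\langle v|+|v\rangle\langle1|)$. With $w=|0\rangle+\epsilon|2\rangle$, Eq. (16) reads $A_0=B(w)-iS$. Direct calculation gives

$$
[A_1,B(v)]=B(iv),\qquad[-iS,B(v)]=-B(iSv).
$$

Hence $\mathcal L$ contains $B(w)$, $-iS$, and $B(f(S)w)$ for every polynomial $f$ with complex analytic coefficients.

Let $f$ be the characteristic polynomial of the block of $S$ on levels $2,\dots,k+1$, with $f=1$ for $k=0$. The three-term recurrence for tridiagonal determinants gives $f(S)|2\rangle=\epsilon^k|k+2\rangle$. Thus

$$
f(S)w=f(0)|0\rangle+\epsilon^{k+1}|k+2\rangle,\qquad f(0)=(-E)^k+O(\epsilon).
$$

So $B(|0\rangle)$ and $B(i|0\rangle)$ lie in $\mathcal L$ modulo $\epsilon^{k+1}$. They generate $\mathfrak s$, and therefore $k_*\ge k$.

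For the reverse inequality, let $\psi_L$ be the real analytic eigenvector of the leakage block of $S$ that tends to $|k+2\rangle$. Its eigenvalue is $\mu=O(\epsilon)$. The identity $f(\mu)\langle2|\psi_L\rangle=\epsilon^k\langle k+2|\psi_L\rangle$ shows that $\langle2|\psi_L\rangle$ has exact order $\epsilon^k$. The vector

$$
\psi=\psi_L-\epsilon\langle2|\psi_L\rangle\,|0\rangle
$$

satisfies $H_1\psi=0$, and $H_0\psi\equiv\mu\psi$ modulo $\epsilon^{k+2}$. Hence $\langle1|Y|\psi\rangle\equiv0$ modulo $\epsilon^{k+2}$ for every $Y\in\mathcal L$. But $\langle1|X_{01}|\psi\rangle$ has exact order $\epsilon^{k+1}$. So $k_*=k$.

Finally, for $k\ge1$ the leakage block of $S$ has determinant $-\epsilon^2E^{k-1}+O(\epsilon^4)$. At small fixed $\epsilon\ne0$, it is an invertible tridiagonal matrix with cyclic vector $|2\rangle$. Then $w$ is cyclic for $S$ on the orthogonal complement of $|1\rangle$. All the $B(v)$ thus belong to the dynamical Lie algebra, and they generate $\mathfrak{su}(N)$. ∎
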